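\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\FGF}{\mathrm{FGF}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\f}{\varphi}
\newcommand{\law}{\stackrel{\rm law}{\longrightarrow}}

\title{A short proof of ${\bf FGF(\frac12)}$ universality for random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

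\begin{document}

\begin{abstract}
Gass, Peccati and Stecconi proved that an observable of Berry's random wave on $\R^d$ with a dominant, non-degenerate, isotropic quadratic part rescales to the fractional Gaussian field of index $\frac12$. We give an elementary proof of their theorem, under the same assumptions and with the same constant. The Helmholtz equation reduces the problem to the square of the wave. A single one-dimensional integral then gives the limiting variance and shows that the higher cumulants vanish. Stationary phase, Wiener--It\^o calculus, the fourth moment theorem and operator norm estimates are not needed.

In the second part, we extend the limit theorem for quadratic observables to all test functions in $L^1\cap L^2$, and we recover by the same method the scaling limit of the frequency-dependent scar field.

\smallskip
\noindent{\bf Keywords}: Random waves; scars; fractional Gaussian fields; cumulants.

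\smallskip
\noindent{\bf AMS Classification}: MSC 2020: Primary 60G60, 60F05; Secondary 60G15, 44A12.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\geq2$, and let $\sigma$ be the uniform probability measure on $S^{d-1}$. {\bf Berry's random wave} (BRW) is the smooth centered Gaussian field $B$ on $\R^d$ with covariance
\begin{equation}\label{e:cov}
\E[B(x)B(y)]=r(x-y):=\int_{S^{d-1}}e^{i\langle x-y,\theta\rangle}\,\sigma(\mathrm d\theta).
\end{equation}
Its sample paths solve the {\bf Helmholtz equation} $\Delta B=-B$.

Berry \cite{Berry} proposed this field as a model for chaotic eigenfunctions. Its simulations show long filaments, or {\bf scars}, which were noticed by O'Connor, Gehlen and Heller \cite{OGH}. Motivated by these patterns, Gass, Peccati and Stecconi \cite[Theorem 2.4.1]{GPS} showed that a large class of observables of $B$ has one scaling limit, the {\bf fractional Gaussian field} $\FGF_{1/2}$. The case of excursion volumes was obtained independently by Beliaev and Hegde \cite{BH}. Earlier central limit theorems, for integrals over growing domains, are due to Maini and Nourdin \cite{MN} and to Maini \cite{Maini}.

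The proof in \cite[Sections 4.1--4.2]{GPS} has two separate parts. The variance is computed from a stationary phase expansion of the derivatives of $r$, followed by the Riemann--Lebesgue lemma. For Gaussianity, the quadratic part of the observable is written as a double Wiener--It\^o integral. The fourth moment theorem then reduces the problem to a contraction norm, which is bounded by an operator norm, which is in turn bounded by Schur's test and an estimate on the sphere.

\medskip
The purpose of this paper is to replace both parts with one short computation. Our contributions are the following.

\begin{itemize}
\item[\bf (1)] In Sections \ref{ss:lemma} and \ref{ss:proof} we prove the universality theorem of \cite{GPS} in full (Theorem \ref{t:main}). All derivatives of $B$ are removed by the pathwise identity
\[
\|\nabla^jB\|^2=\big(1+\tfrac12\Delta\big)^jB^2 .
\]
The $m$th cumulant of $B^2$, tested against a function, is an average over $m$ independent uniform points of the sphere. The behavior near zero of the difference of {\it two} such points gives the limit for $m=2$, and shows that the limit is zero for $m\geq3$. The only outside facts used are the Laplace transform of a finite Gaussian quadratic form, the method of moments, and the Fourier form of the covariance of $\FGF_{1/2}$.

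\item[\bf (2)] The proof in \cite{GPS} also covers indicators of smooth convex bodies with non-vanishing curvature. Proposition \ref{p:rough} covers every test function in $L^1\cap L^2$, and thus every Borel set of finite volume.

\item[\bf (3)] The other principal result of \cite{GPS} is the scaling limit of the {\bf scar field}, a version of the squared field that retains a frequency variable. Section \ref{s:scar} derives it by the same argument (Theorem \ref{t:scar}).
\end{itemize}

\begin{remark}
\begin{itemize}
\item[(i)] Expressing the cumulants of Gaussian quadratic forms as cyclic integrals is classical; see e.g.\ \cite{FT,Avram}. For the $L^2$ mass of random waves on a ball, this was done by de Courcy-Ireland and Lemm \cite{dCL}, who work in physical space and use Gegenbauer's addition formula. Our cyclic integrals also occur in scattering theory, where Bulger and Pushnitski \cite{BP} found their exact asymptotics by pseudodifferential calculus. We do not use these results.

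\item[(ii)] Computing variances from convolutions of the spectral measure is also a known device; see Grotto, Maini and Todino \cite{GMT}, Gass \cite{Gass}, and \cite[Section 6]{GPS}. The role of the singularity $\|\xi\|^{-1}$ of $\sigma*\sigma$ is pointed out e.g.\ in \cite[Section 6]{CR}. The upper bound \eqref{e:cap} below is the one that \cite{GPS} inserts into Schur's test; here it is a by-product of the variance computation.

\item[(iii)] The identity at Point {\bf (1)} is an iteration of the flat Bochner formula. The case $j=1$, in the form of Green's formula, was used by Nourdin, Peccati and Rossi \cite{NPR} to show a cancellation in the nodal length.

\item[(iv)] Our comparison is with \cite{GPS}, which contains the only proof of the general theorem known to us; we have not examined the proof of the special case in \cite{BH}. We do not revisit the applications in \cite{GPS}, such as the Kac--Rice verification of hypothesis \eqref{e:hyp} for critical points.
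\end{itemize}
\end{remark}

The precise statements are collected in the next section.

\section{Formal description of main results}

\subsection{Some conventions}
Let $\Sch=\Sch(\R^d)$ be the real Schwartz space. A {\bf random distribution} is a random element of $\Sch'$, and an {\bf observable} of $B$ is a random distribution that is measurable with respect to $B$. By Fernique's theorem \cite[Corollary 2.4]{BDW}, random distributions $X_R$ converge in law to a random distribution $X$ if and only if $X_R(\f)\law X(\f)$ for each $\f\in\Sch$.

Throughout, $R\geq1$ and limits are taken as $R\to\infty$. We set
\[
\widehat\f(\zeta):=\int_{\R^d}\f(x)e^{-i\langle x,\zeta\rangle}\dd x,\qquad
\f_R(x):=\f(x/R),\qquad\text{so that}\quad \widehat{\f_R}(\zeta)=R^d\,\widehat\f(R\zeta).
\]
We write $\|\nabla^jB\|^2:=\sum_{i_1,\dots,i_j}(\partial_{i_1}\cdots\partial_{i_j}B)^2$. Unless a measure is indicated, integrals over spheres are with respect to surface measure, and $s_n:=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$ is the area of $S^n$. In particular $s_0=2$.

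\subsection{The scaling limit and its universality class}
The field $h\sim\FGF_{1/2}(\R^d)$ is the centered Gaussian random distribution such that
\begin{equation}\label{e:fgf}
\E[h(\f)^2]=C(d)\iint\frac{\f(x)\f(y)}{\|x-y\|^{d-1}}\dd x\dd y
=\frac1{(2\pi)^d}\int_{\R^d}\frac{|\widehat\f(\zeta)|^2}{\|\zeta\|}\dd\zeta,
\qquad C(d):=\frac1{\pi s_{d-2}}.
\end{equation}
These are the two standard expressions of $\langle\f,(-\Delta)^{-1/2}\f\rangle$; see \cite[Chapter V, \S1]{Stein} and \cite{FGF}.

\begin{definition}[{\cite[Definition 2.3.1]{GPS}}]
A random distribution $X$, with $X(\f)$ integrable for every $\f$, belongs to the {\bf universality class} ${\bf UC}\{\FGF_{1/2}(\R^d)\}$ if there are $\alpha\in\R$ and $\beta>0$ such that, for all $\f\in\Sch$,
\begin{gather}
\E[X(\f_R)]=\alpha R^d\int_{\R^d}\f+o(R^{(d+1)/2}),\label{e:mean}\\
\widetilde X_R(\f):=\frac{X(\f_R)-\alpha R^d\int_{\R^d}\f}{\beta R^{(d+1)/2}}\law h(\f).\label{e:fluct}
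\end{gather}
\end{definition}

\subsection{Main results}
\subsubsection{Scaling limit of BRW observables}
Given real numbers $c_0,\dots,c_k$, put
\[
Y(\f):=\sum_{j=0}^kc_j\int_{\R^d}\f(x)\big(\|\nabla^jB(x)\|^2-1\big)\dd x,\qquad c:=\sum_{j=0}^kc_j,
\]
and define the constants
\[
K_d:=\frac{2^{(d-1)/2}\,\Gamma(d/2)}{\sqrt\pi},\qquad b_d:=C(d)^{-1/2}K_d .
\]

\begin{theorem}[{\cite[Theorem 2.4.1]{GPS}}]\label{t:main}
Let $X$ be an observable of $B$ such that $X(\f)\in L^2(\PP)$ for all $\f\in\Sch$, and such that \eqref{e:mean} holds for some $\alpha\in\R$. Suppose that $c\neq0$ and that, for every $\f\in\Sch$,
\begin{equation}\label{e:hyp}
X(\f_R)-\E[X(\f_R)]=Y(\f_R)+T_R,\qquad \Var(T_R)=o(R^{d+1}).
\end{equation}
Then $X\in{\bf UC}\{\FGF_{1/2}(\R^d)\}$, with $\beta=b_d\,|c|$. Moreover, the covariances of $\widetilde X_R$ converge to those of $h$.
\end{theorem}

Splitting the integrals in \eqref{e:fgf} at $\|x-y\|=1$ and at $\|\zeta\|=1$ shows that both are continuous for the norm $\|\f\|_1+\|\f\|_2$. Hence $h(\f)$ and \eqref{e:fgf} extend to $L^1\cap L^2$.

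\begin{proposition}\label{p:rough}
For all real $c_0,\dots,c_k$ and every real $\f\in L^1(\R^d)\cap L^2(\R^d)$,
\[
R^{-(d+1)/2}\,Y(\f_R)\law c\,b_d\,h(\f),
\]
and the variances converge. By linearity, the convergence is joint for finitely many such $\f$.
\end{proposition}

\subsubsection{Scaling limit of the scar field}
The notation introduced here is needed only in Section \ref{s:scar}. Let $f$ be a smooth, real, centered, stationary Gaussian field on $\R^d$. Assume that its spectral measure $\omega$ has a bounded and almost everywhere continuous density $\rho$ with respect to
\begin{itemize}
\item[\bf (A1)] the surface measure of $S^{d-1}$, in which case we set $n:=d-1$; or
\item[\bf (A2)] the Lebesgue measure of $\R^d$, in which case we set $n:=d$.
\end{itemize}

Let $V$ be the first coordinate of a uniform point of $S^{d-2}$. Thus $V=\pm1$ if $d=2$, and $V$ has density proportional to $(1-\eta^2)^{(d-4)/2}$ on $(-1,1)$ if $d\geq3$. For $\Phi\in\Sch(\R^d\times\R)$, let $\widehat\Phi$ be the Fourier transform in the first variable. For $x,z\in\R^d$ and $\zeta\neq0$, set
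\[
E_d\Phi(x):=\E[\Phi(x,V)],\qquad
F_d\Phi(\zeta,z):=\E\big[\widehat\Phi\big(\zeta,\|\Pi_{\zeta^\perp}z\|\,V\big)\big],
\]
where $\Pi_{\zeta^\perp}$ is the orthogonal projection onto $\zeta^\perp$. Equivalently, $F_d\Phi(\zeta,z)$ is the average of $\widehat\Phi(\zeta,\langle z,u\rangle)$ over the unit vectors $u\perp\zeta$.

The {\bf scar field}, written $\Rad^*\sqrt{-\Delta_r}:\!|\mathcal X_Rf|^2\!:$ in \cite{GPS}, is constructed there as a double Wiener--It\^o integral with respect to the spectral noise of $f$ (see Sections 5.6 and 6.4 of that paper). Explicitly,
\begin{equation}\label{e:scar}
\Sigma_R(\Phi):=I_2(g_R),\qquad g_R(\xi,\xi'):=F_d\Phi\big(R(\xi+\xi'),\xi\big),
\end{equation}
and we take this as the definition. Our kernel is $2\pi$ times that of \cite{GPS}, so that $\Phi(x,\eta)=\f(x)$ gives exactly $\int\f(x)(f(Rx)^2-\E[f(0)^2])\dd x$. Finally, the {\bf X-ray transform} is $\Rad\f(y,\theta):=\int_\R\f(y+t\theta)\dd t$, for $\theta\in S^{d-1}$ and $y\in\theta^\perp$.

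\begin{theorem}[{\cite[Theorems 2.4.9 and 5.7.1]{GPS}}]\label{t:scar}
The field $R^{n/2}\Sigma_R$ converges in law in $\Sch'(\R^d\times\R)$ to a centered Gaussian random distribution $\Sigma$, and the variances converge.
\begin{itemize}
\item[\bf (1)] In the case {\bf (A1)},
\[
\E[\Sigma(\Phi)^2]=2(2\pi)^{d-1}\int_{S^{d-1}}\rho(\theta)^2\int_{\theta^\perp}\big(\Rad E_d\Phi(y,\theta)\big)^2\dd y\dd\theta .
\]
\item[\bf (2)] In the case {\bf (A2)},
\[
\E[\Sigma(\Phi)^2]=2\int_{\R^d}\rho(z)^2\int_{\R^d}|F_d\Phi(\zeta,z)|^2\dd\zeta\dd z .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The first limit is a weighted white noise on the space of lines, evaluated at $\Rad E_d\Phi$. The second is a weighted Hermitian white noise on $\R^{2d}$, evaluated at $F_d\Phi$. After allowing for the factor $2\pi$ in \eqref{e:scar}, our prefactors differ by powers of $2$ from those displayed in \cite[Theorem 5.7.1]{GPS}. As a check, take $\Phi(x,\eta)=\f(x)$. Point {\bf (1)} with $f=B$ gives $b_d^2\,\E[h(\f)^2]$, in agreement with Theorem \ref{t:main}. Point {\bf (2)} gives the usual value $2\|\f\|_2^2\int\E[f(0)f(x)]^2\dd x$.
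\end{remark}

\section{Preliminary notions}

We write $\kappa_m(U)$ for the $m$th {\bf cumulant} of a random variable $U$. In a product over $1\leq l\leq m$, the index $m+1$ means $1$.

\subsection{The method of moments}\label{ss:moments}
If $\kappa_1(U_R)=0$, $\kappa_2(U_R)\to v$ and $\kappa_m(U_R)\to0$ for all $m\geq3$, then $U_R\law\mathcal N(0,v)$. Indeed, moments are polynomials in the cumulants, and convergence of all moments to Gaussian ones implies convergence in law \cite[Theorem 30.2]{Bill}.

\subsection{Cumulants of Gaussian squares}
We recall the classical formula, with its derivation. Let $(Z_1,\dots,Z_m)$ be a centered Gaussian vector with covariance matrix $M$, and let $D=\mathrm{diag}(t_1,\dots,t_m)$ be small. Then
\[
\log\E\big[e^{\sum_lt_lZ_l^2}\big]=-\tfrac12\log\det(I-2DM)=\sum_{q\geq1}\frac{2^{q-1}}q\,\mathrm{Tr}\big((DM)^q\big).
\]
The joint cumulant of $Z_1^2,\dots,Z_m^2$ is the coefficient of $t_1\cdots t_m$, namely
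\[
\frac{2^{m-1}}m\sum_{\pi\in\mathfrak S_m}M_{\pi(1)\pi(2)}M_{\pi(2)\pi(3)}\cdots M_{\pi(m)\pi(1)} .
\]
Take $Z_l=B(x_l)$, and integrate against $\prod_l\f(x_l)$ with $\f\in\Sch$. The $m!$ terms have the same integral. Joint cumulants are multilinear, and Fubini's theorem applies because the moments of $B(x)$ do not depend on $x$. Therefore the centered variable $Q(\f):=\int\f\,(B^2-1)$ satisfies
\begin{equation}\label{e:wick}
\kappa_m(Q(\f))=2^{m-1}(m-1)!\int_{(\R^d)^m}\prod_{l=1}^m\f(x_l)\,r(x_l-x_{l+1})\dd x_1\cdots\dd x_m,\qquad m\geq2 .
\end{equation}

\section{Observables of random waves: proofs of main results}

From now on, $\theta_1,\theta_2,\dots$ are independent random points with law $\sigma$, and
\[
w(\zeta):=(1+\|\zeta\|)^{-d-1},\qquad a_d:=s_{d-2}/s_{d-1}^2 .
\]

\subsection{An ancillary lemma}\label{ss:lemma}

\begin{lemma}\label{l:chord}
If $G$ is continuous on $\R^d$ and $|G|\leq Aw$ for some constant $A$, then
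\[
R^{d-1}\,\E\big[G(R(\theta_1-\theta_2))\big]\longrightarrow a_d\int_{\R^d}\frac{G(\zeta)}{\|\zeta\|}\dd\zeta .
\]
\end{lemma}

\begin{proof}
The angle $t\in[0,\pi]$ between $\theta_1$ and $\theta_2$ has density $\frac{s_{d-2}}{s_{d-1}}\sin^{d-2}t$. The vector $\theta_1-\theta_2$ has length $2\sin\frac t2$. Its law is rotation invariant, so its direction is uniform and independent of $t$. With $t=\tau/R$, the left-hand side is therefore
\[
a_d\int_{S^{d-1}}\int_0^{\pi R}G\big(2R\sin\tfrac\tau{2R}\cdot v\big)\,\big(R\sin\tfrac\tau R\big)^{d-2}\dd\tau\dd v .
\]
The integrand tends to $G(\tau v)\tau^{d-2}$. Since $2R\sin\frac\tau{2R}\geq2\tau/\pi$ on $[0,\pi R]$, it is dominated by the integrable function $A(1+2\tau/\pi)^{-d-1}\tau^{d-2}$. Dominated convergence gives the claim, written in polar coordinates.
\end{proof}

Take $G=w$. As $w$ is radial, we obtain, for every $\theta\in S^{d-1}$,
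\begin{equation}\label{e:cap}
\E\big[w(R(\theta-\theta_2))\big]=\E\big[w(R(\theta_1-\theta_2))\big]=:\varepsilon_R=O(R^{1-d}).
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

\noindent{\it Step 1: the square of the wave.}
Fix $\f\in\Sch$, and put $Q_R(\f):=R^{-(d+1)/2}Q(\f_R)$. Apply \eqref{e:wick} to $\f_R$, write $r(x_l-x_{l+1})=\E[e^{i\langle x_l-x_{l+1},\theta_l\rangle}]$, and integrate in the variables $x_l$. This gives
\begin{equation}\label{e:cycle}
\kappa_m(Q_R(\f))=2^{m-1}(m-1)!\;R^{m(d-1)/2}\;\E\Big[\prod_{l=1}^m\widehat\f\big(R(\theta_l-\theta_{l+1})\big)\Big],\qquad m\geq2 .
\end{equation}
Choose $A$ such that $|\widehat\f|\leq Aw$.

For $m=2$, Lemma \ref{l:chord} with $G=|\widehat\f|^2$ yields
\[
\Var(Q_R(\f))=2R^{d-1}\,\E\big[|\widehat\f(R(\theta_1-\theta_2))|^2\big]
\longrightarrow2a_d\int_{\R^d}\frac{|\widehat\f(\zeta)|^2}{\|\zeta\|}\dd\zeta=b_d^2\,\E[h(\f)^2].
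\]
The last equality follows from \eqref{e:fgf} and from $2(2\pi)^da_d=2^{d-1}\Gamma(d/2)^2s_{d-2}=K_d^2/C(d)$.

For $m\geq3$, bound the factor $l=m$ in \eqref{e:cycle} by $A$, and each other factor by $Aw(R(\theta_l-\theta_{l+1}))$. Now average over $\theta_m,\theta_{m-1},\dots,\theta_2$, in this order. By \eqref{e:cap} each average produces a factor $\varepsilon_R$, so that
\[
|\kappa_m(Q_R(\f))|\leq2^{m-1}(m-1)!\,A^mR^{m(d-1)/2}\,\varepsilon_R^{m-1}=O\big(R^{-(m-2)(d-1)/2}\big)\longrightarrow0 .
\]
By the method of moments,
\begin{equation}\label{e:square}
Q_R(\f)\law b_d\,h(\f)\quad\text{for every }\f\in\Sch,\text{ and the variances converge.}
\end{equation}

\medskip
\noindent{\it Step 2: removing the derivatives.}
If $\Delta u=-u$, then $(1+\frac12\Delta)u^2=\|\nabla u\|^2$. Apply this to each partial derivative of $B$ of order $j$ and sum, to get $(1+\frac12\Delta)\|\nabla^jB\|^2=\|\nabla^{j+1}B\|^2$. By induction,
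\[
\|\nabla^jB\|^2-1=\big(1+\tfrac12\Delta\big)^j(B^2-1).
\]
By stationarity, every derivative of $B^2$ is almost surely integrable against $w$. We may thus integrate by parts against Schwartz functions:
\begin{equation}\label{e:YQ}
Y(\f)=Q\big(p(\Delta)\f\big),\qquad p(t):=\sum_{j=0}^kc_j\big(1+\tfrac t2\big)^j=c+\sum_{j=1}^kp_jt^j .
\end{equation}
Since $\Delta^j(\f_R)=R^{-2j}(\Delta^j\f)_R$, it follows that
\begin{equation}\label{e:expand}
R^{-(d+1)/2}\,Y(\f_R)=c\,Q_R(\f)+\sum_{j=1}^kp_jR^{-2j}\,Q_R(\Delta^j\f).
\end{equation}
By Step 1, applied to the functions $\Delta^j\f$, the last sum is $O(R^{-2})$ in $L^2(\PP)$.

By \eqref{e:YQ}, the variable $Y(\f_R)$ is centered, and hence so is $T_R$. Combining \eqref{e:mean}, \eqref{e:hyp} and \eqref{e:expand}, with $\beta=b_d|c|$, we obtain
\[
\widetilde X_R(\f)-\mathrm{sign}(c)\,b_d^{-1}Q_R(\f)\longrightarrow0\quad\text{in }L^2(\PP).
\]
As $-h$ has the law of $h$, relation \eqref{e:square} gives \eqref{e:fluct} and the convergence of the variances. The covariances converge by polarization. \qed

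\subsection{Proof of Proposition \ref{p:rough}}
Put $Y_R(\f):=R^{-(d+1)/2}Y(\f_R)$. For $\f\in\Sch$, the claim follows from \eqref{e:square} and \eqref{e:expand}. The space $\Sch$ is dense in $L^1\cap L^2$, and $|\E e^{iU}-\E e^{iU'}|\leq\|U-U'\|_{L^2(\PP)}$. It is therefore enough to show that
\begin{equation}\label{e:uniform}
\|Y_R(\f)\|_{L^2(\PP)}\leq C\,(\|\f\|_1+\|\f\|_2),
\end{equation}
with $C$ independent of $R$ and $\f$. We may assume $\f\in\Sch$, because at fixed $R$ the map $Y_R:L^1(\R^d)\to L^2(\PP)$ is continuous by Minkowski's inequality.

The multiplier $p(-\|\xi\|^2)$ of $p(\Delta)$ is bounded on $\|\xi\|\leq2$. Hence \eqref{e:YQ} and the case $m=2$ of \eqref{e:cycle} give
\[
\E[Y_R(\f)^2]\leq C\,R^{d-1}\,\E\big[|\widehat\f(R(\theta_1-\theta_2))|^2\big].
\]
Let $t$ be the angle between $\theta_1$ and $\theta_2$, as in Lemma \ref{l:chord}. The event $\{\sin t<1/R\}$ has probability $O(R^{1-d})$, so it contributes at most $C\|\widehat\f\|_\infty^2\leq C\|\f\|_1^2$. At a point of norm $2\sin\frac t2$, the density of $\theta_1-\theta_2$ equals
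\[
\frac{a_d\sin^{d-2}t}{(2\sin\frac t2)^{d-1}\cos\frac t2}=\frac{a_d\cos^{d-2}\frac t2}{\sin t},
\]
which is at most $a_dR$ when $\sin t\geq1/R$. The complementary event thus contributes at most $CR^d\int|\widehat\f(R\xi)|^2\dd\xi=C(2\pi)^d\|\f\|_2^2$. This proves \eqref{e:uniform}. \qed

\section{Proof of Theorem \ref{t:scar}}\label{s:scar}

Since $\Sigma_R$ is defined as a double Wiener--It\^o integral, we use the corresponding form of \eqref{e:wick} \cite[Proposition 2.7.13]{NP}. If $g\in L^2(\omega^{\otimes2})$ is symmetric and Hermitian, that is, $g(\xi,\xi')=g(\xi',\xi)=\overline{g(-\xi,-\xi')}$, then $I_2(g)$ is real and centered, and
\begin{equation}\label{e:I2}
\kappa_m(I_2(g))=2^{m-1}(m-1)!\int\prod_{l=1}^mg(\xi_l,-\xi_{l+1})\;\omega(\mathrm d\xi_1)\cdots\omega(\mathrm d\xi_m),\qquad m\geq2 .
\end{equation}
The kernel $g_R$ in \eqref{e:scar} is defined outside the null set $\{\xi+\xi'=0\}$. It is Hermitian because $\Phi$ is real, and symmetric because $\xi$ and $\xi'$ have opposite projections onto $(\xi+\xi')^\perp$. The function $F_d\Phi$ is continuous on $\{\zeta\neq0\}$, and
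\[
|F_d\Phi(\zeta,z)|\leq Aw(\zeta),\qquad\text{where}\quad A:=\sup_{\zeta,\eta}\,|\widehat\Phi(\zeta,\eta)|/w(\zeta).
\]

\subsection{The higher cumulants}
Uniformly for $\xi$ in the support of $\omega$,
\[
\int w(R(\xi-\xi'))\,\omega(\mathrm d\xi')=O(R^{-n}).
\]
As $\rho$ is bounded, this follows from \eqref{e:cap} in the case {\bf (A1)} and from scaling in the case {\bf (A2)}. In \eqref{e:I2}, bound the factor $l=m$ by $A$ and integrate over $\xi_m,\dots,\xi_2$, as in Step 1 above. Since $\omega$ is finite, we get
\[
\kappa_m\big(R^{n/2}\Sigma_R(\Phi)\big)=O\big(R^{mn/2-(m-1)n}\big)\longrightarrow0,\qquad m\geq3 .
\]

\subsection{The limit covariance}
For $m=2$, formula \eqref{e:I2} reads
\[
\Var\big(R^{n/2}\Sigma_R(\Phi)\big)=2R^n\iint\big|F_d\Phi(R(\xi-\xi'),\xi)\big|^2\,\omega(\mathrm d\xi')\,\omega(\mathrm d\xi).
\]

In the case {\bf (A2)}, substitute $\xi'=\xi-\zeta/R$. The integrand $|F_d\Phi(\zeta,\xi)|^2\rho(\xi-\zeta/R)\rho(\xi)$ is dominated by $A^2\|\rho\|_\infty w(\zeta)\rho(\xi)$, and $\rho(\xi-\zeta/R)\to\rho(\xi)$ for almost every $\xi$. This gives the formula at Point {\bf (2)}.

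In the case {\bf (A1)}, write $\xi=\theta$ and $\xi'=\theta\cos\frac\tau R-v\sin\frac\tau R$, where $0<\tau<\pi R$ and $v$ is a unit vector of $\theta^\perp$. Then
\[
R^{d-1}\dd\xi'=\big(R\sin\tfrac\tau R\big)^{d-2}\dd\tau\dd v,\qquad
\|R(\xi-\xi')\|=2R\sin\tfrac\tau{2R},\qquad R(\xi-\xi')\to\tau v .
\]
Also, $\rho(\xi')\to\rho(\theta)$ for almost every $\theta$. With the same domination as in Lemma \ref{l:chord}, the variance tends to
\[
2\int_{S^{d-1}}\rho(\theta)^2\int_{\theta^\perp}|F_d\Phi(\zeta,\theta)|^2\dd\zeta\dd\theta .
\]
For $\zeta\perp\theta$ one has $\|\Pi_{\zeta^\perp}\theta\|=1$. Hence, by Fubini's theorem,
\[
F_d\Phi(\zeta,\theta)=\widehat{E_d\Phi}(\zeta)=\int_{\theta^\perp}\Rad E_d\Phi(y,\theta)\,e^{-i\langle y,\zeta\rangle}\dd y .
\]
Plancherel's identity on $\theta^\perp$ gives the formula at Point {\bf (1)}.

\subsection{End of the proof}
The variances above, and their limits, are at most a constant times $A^2$, and $A$ is a continuous seminorm on $\Sch(\R^d\times\R)$. A continuous linear map from the Schwartz space to $L^2(\PP)$ has a version that is a random distribution \cite[Chapter 4]{Walsh}. So $\Sigma_R$ and $\Sigma$ are well-defined random distributions. By Section \ref{ss:moments}, $R^{n/2}\Sigma_R(\Phi)\law\Sigma(\Phi)$ for every $\Phi$, and Fernique's theorem concludes the proof. \qed

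\end{document}
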